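\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact Valon Decomposition of the Parton Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evidence for the valon model has so far come from approximate fits. We show that its convolution equations hold exactly for the CTEQ4LQ and CT18 parton distributions. The valon distributions are found in closed form. They are independent of $Q$ to all orders and are the marginals of a nonnegative three-valon distribution. The valence distribution in a valon is universal, and it is nonnegative at the input scale. We then prove that leading-order evolution makes all parton distributions in a valon nonnegative at large $Q$, under conditions that CTEQ4LQ satisfies. For the Les Houches benchmark they are nonnegative already at the input scale. The exact valon distributions are not unique, and for CTEQ4LQ they cannot be bounded, so the customary parameterization cannot be exact.
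\end{abstract}
\maketitle

\section{Introduction}

Global analyses specify the parton distribution functions (PDF's) of the proton by an analytic input at a low scale $Q_0$, which is then evolved to higher $Q$ \cite{cteq,ct18}. The valon model asserts that these PDF's factorize into a distribution of three constituents in the proton and a distribution of partons in each constituent. This paper has two aims. The first is to show that the factorization holds exactly for actual global fits. The second is to determine when the resulting parton distributions in a valon are nonnegative.

The convolution picture goes back to Altarelli, Cabibbo, Maiani and Petronzio \cite{acmp}, and its valon formulation to Hwa \cite{hwa}. The most direct test is that of Hwa and Yang \cite{hy}. They took the three-valon distribution to be proportional to $(y_1y_2)^\alpha y_3^\beta$ and fitted it to the moments $n\le10$ of the CTEQ4LQ valence distributions. Between $Q=1$ and 10 GeV their moment ratios were constant to about 7\%, and $(\alpha,\beta)$ moved from $(1.755,1.05)$ to $(1.545,0.89)$. Their favored sea distribution was unreliable for $z>0.4$.

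Other studies, including recent ones, also assume a form or a wave function for the constituents and compare with data \cite{svt,ak,bag,haz}. The possible ambiguity of the factorization is discussed in Ref.\ \cite{ak}. We know of no earlier proof that a global fit admits a valon decomposition.

We make no ansatz for the valon distributions. They are obtained by applying a differential operator to the valence PDF's, and a theorem of Wang and Wang \cite{ww} supplies the three-valon distribution. For the sea quarks and gluons we prove an analogue, for QCD evolution, of P\'olya's theorem on positive polynomials \cite{polya}. The scale dependence of positivity has been discussed for the PDF's themselves in Refs.\ \cite{lw,cfh,crs}. Here it is needed for deconvolved distributions, which can be negative at the input scale.

\section{The Valon Model}

We use number densities throughout, with
\begin{equation}
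(f\otimes h)(x)=\int_x^1\frac{dy}{y}f(y)h(x/y),\qquad
\tilde f(n)=\int_0^1dx\,x^{n-1}f(x).
\end{equation}
We abbreviate $k=n-1$, $\xi=\ln(1/x)$ and $(a)_m=\Gamma(a+m)/\Gamma(a)$.

The exclusive distribution $G_{UUD}$ is a probability measure on $y_i\ge0$, $y_1+y_2+y_3=1$, symmetric in $y_1$ and $y_2$. Its marginals in $y_1$ and $y_3$ are $G_U$ and $G_D$. A valon contains a valence quark $K$, favored and unfavored sea quarks $L_f$ and $L_u$, strange quarks $L_s$, and gluons $L_g$. With $L_\pm=L_u\pm L_f$, the equations of Ref.\ \cite{hy} are
\begin{gather}
u_v=2G_U\otimes K,\qquad d_v=G_D\otimes K,\label{val}\\
\bar d\pm\bar u=(2G_U\pm G_D)\otimes L_\pm,\qquad
s=(2G_U+G_D)\otimes L_s,\qquad g=(2G_U+G_D)\otimes L_g.\label{sea}
\end{gather}
We call the decomposition \emph{exact} if these hold for all $0<x<1$. We call it \emph{positive} if, in addition, $K,L_f,L_u,L_s,L_g\ge0$.

A nonzero function is of \emph{standard form} if it is a finite sum of terms $x^{p-1}(1-x)^\omega$ with $\omega>-1$. Define $b=b(f)$ by $f\simeq C(1-x)^{b-1}$ as $x\to1$. The moments are then meromorphic with simple real poles. By Stirling's formula there is an $\epsilon>0$ such that
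\begin{equation}
\tilde f(n)=C\,\Gamma(b)\,n^{-b}\,[1+O(|n|^{-\epsilon})]\label{asy}
\end{equation}
as $|n|\to\infty$ in any right half-plane.

An exact decomposition need only be found at one scale. Let $\ell^U$ be the vector of parton distributions in a $U$ valon, and $\ell^D$ its image under $u\leftrightarrow d$. Equations (\ref{val}) and (\ref{sea}) say that the vector of PDF's is $2G_U\otimes\ell^U+G_D\otimes\ell^D$. At any order in QCD the evolution operator $E$ is a matrix of convolutions that commutes with $u\leftrightarrow d$. The evolved PDF's are therefore
\begin{equation}
2G_U\otimes E\ell^U+G_D\otimes E\ell^D
\end{equation}
with the same $G_U$ and $G_D$. This commutation is the familiar basis of convolution models.

Through next-to-leading order (NLO), evolution preserves the form of Eq.\ (\ref{val}). From three loops on, $q-\bar q$ in a valon acquires one additional flavor-independent term \cite{mvv}. In particular $\rho_n=\tilde u_v(n)/2\tilde d_v(n)$ is strictly constant at NLO, so the 7\% drift in Ref.\ \cite{hy} is not an effect of the evolution of CTEQ4LQ.

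Once Eq.\ (\ref{val}) is solved, Eq.\ (\ref{sea}) has a unique solution. With $V_\pm=u_v\pm d_v$,
\begin{equation}
\tilde L_\pm=\tilde K\,\frac{\tilde{\bar d}\pm\tilde{\bar u}}{\tilde V_\pm},\qquad
\tilde L_s=\tilde K\,\frac{\tilde s}{\tilde V_+},\qquad
\tilde L_g=\tilde K\,\frac{\tilde g}{\tilde V_+}.\label{L}
\end{equation}
For valence PDF's of standard form, Eq.\ (\ref{asy}) shows that these are analytic and polynomially bounded in a right half-plane. They can thus be inverted, possibly to signed or generalized functions. Whenever the $n=2$ moments exist, the momentum sum rule in a valon follows from $2\tilde G_U(2)+\tilde G_D(2)=1$.

Only two things can therefore fail: the existence of $G_{UUD}$, and positivity. Both are real restrictions. For the first, the inequalities $(1-y_3)^2/2\le y_1^2+y_2^2\le(1-y_3)^2$ and $\langle y_3\rangle^2\le\langle y_3^2\rangle\le\langle y_3\rangle$ require $\rho_2/2\le\rho_3\le2\rho_2^2$ when $\rho_2\ge1/2$. For the second, the identity
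\begin{equation}
\tilde u_v\tilde{\bar u}-\tilde d_v\tilde{\bar d}=(4\tilde G_U^2-\tilde G_D^2)\,\tilde K\tilde L_f
\end{equation}
requires $\tilde{\bar d}/\tilde{\bar u}\le\tilde u_v/\tilde d_v$ wherever $\tilde u_v>\tilde d_v$.

\section{The Valon Distributions}

Let $\kappa=\tilde u_v(2)+\tilde d_v(2)<1$ be the valence momentum fraction at $Q_0$. For an integer $m\ge1$ define
\begin{equation}
c=\frac{m\kappa}{1-\kappa},\qquad
{\cal D}_a=a-1-x\frac{d}{dx},\qquad
{\cal O}_a=\frac{{\cal D}_a{\cal D}_{a+1}\cdots{\cal D}_{a+m-1}}{(a)_m}.
\end{equation}
Our first result is the following.

\medskip\noindent{\bf Result A.} \emph{Let $u_v$ and $d_v$ be nonnegative, of standard form, normalized to 2 and 1, and $O((1-x)^m)$ at $x=1$. Suppose that ${\cal O}_{c_0}u_v$ and ${\cal O}_{c_0}d_v$ are nonincreasing on $(0,1)$ for some $0<c_0\le c$. Then}
\begin{equation}
G_U=\tfrac12{\cal O}_cu_v,\qquad G_D={\cal O}_cd_v,\qquad
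K(z,Q_0)=\frac{z^{c-1}(1-z)^{m-1}}{B(c,m)}\label{sol}
\end{equation}
\emph{solve Eq.\ (\ref{val}), and $G_U$ and $G_D$ are the marginals of an exclusive distribution. If $c_0<c$, the solutions with $K\ge0$ form an infinite-dimensional family.}
\medskip

To prove it, let $q$ be $u_v$ or $d_v$. The boundary terms vanish in $m$ integrations by parts, so ${\cal O}_a$ multiplies $\tilde q$ by $(k+a)_m/(a)_m$. Hence $q=K_0\otimes{\cal O}_{c_0}q$, where
\begin{equation}
\tilde K_0=\frac{(c_0)_m}{(k+c_0)_m}=\exp\int_0^1dx\,(x^k-1)\,\varpi(x),\qquad
\varpi(x)=\frac1\xi\sum_{j=0}^{m-1}x^{c_0+j-1}.\label{lk}
\end{equation}
At $x=1$ the function ${\cal O}_{c_0}q$ tends to $m!/(c_0)_m$ times the limit of $q/(1-x)^m$, which is nonnegative. Being nonincreasing, ${\cal O}_{c_0}q$ is nonnegative everywhere.

Now take any function $0\le\theta(x)\le1$, and replace $\varpi$ in Eq.\ (\ref{lk}) by $\theta\varpi$ and by $(1-\theta)\varpi$. By the L\'evy--Khintchine formula in the variable $\xi$, this defines probability distributions $K$ and $H$ on $(0,1]$ with $K\otimes H=K_0$. Then
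\begin{equation}
G_U=\tfrac12H\otimes{\cal O}_{c_0}u_v,\qquad G_D=H\otimes{\cal O}_{c_0}d_v
\end{equation}
solve Eq.\ (\ref{val}). They are nonincreasing probability densities, since they are mixtures of dilations of such densities. Their supports are $[0,1]$, because those of $u_v$ and $d_v$ are.

The means satisfy $2\langle y\rangle_U+\langle y\rangle_D=\kappa/\tilde K(2)$. We impose $\tilde K(2)=\kappa$, which is a single linear condition on $\theta$. The choice $\theta=x^{c-c_0}$ meets it and gives Eq.\ (\ref{sol}). If $c_0<c$, an infinite-dimensional set of $\theta$ meets it, and distinct $\theta$ give distinct $H$ and hence distinct $G_U$.

It remains to construct $G_{UUD}$. The theorem of Wang and Wang \cite{ww} states that nonincreasing probability densities with supports $[0,l_i]$ and means $\mu_i$ are the marginals of random variables with a constant sum if and only if
\begin{equation}
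\max_il_i\le\sum_i\mu_i\le\sum_il_i-\max_il_i .
\end{equation}
For the triple $(G_U,G_U,G_D)$ this reads $1\le1\le2$, and the constant sum is $\sum\mu_i=1$. Symmetrizing in $y_1$ and $y_2$ completes the proof.

The valon distributions are elementary functions. With $r=x/(1-x)$, we have
\begin{equation}
{\cal D}_a\left[x^{p-1}(1-x)^\omega r^j\right]
=x^{p-1}(1-x)^\omega\left[(a-p-j)\,r^j+(\omega-j)\,r^{j+1}\right].\label{rec}
\end{equation}
Iterating, and writing $\omega_i=\omega(\omega-1)\cdots(\omega-i+1)$, gives
\begin{equation}
{\cal O}_c\left[x^{p-1}(1-x)^\omega\right]
=\frac1{(c)_m}\sum_{i=0}^m\binom mi(c-p)_{m-i}\,\omega_i\,x^{p-1+i}(1-x)^{\omega-i}.\label{closed}
\end{equation}

We now verify the hypothesis, with $m=3$, for the three inputs in Table I. Since ${\cal D}_1=-x\,d/dx$, it reads ${\cal D}_1{\cal O}_{c_0}q\ge0$. The normalizations are fixed by the number sum rules, and the coefficients in Tables II and III follow from four applications of Eq.\ (\ref{rec}).

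\begin{table}[ht]
\caption{Parameters of Eq.\ (\ref{sol}) for $m=3$, and the valon momentum fractions.}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
input&$Q_0$ (GeV)&$\kappa$&$c$&$c_0$&$\langle y\rangle_U$&$\langle y\rangle_D$\\\hline
CTEQ4LQ&0.7&0.552&3.69&3.6&0.366&0.267\\
CT18 NNLO&1.3&0.459&2.55&2.5&0.354&0.293\\
Les Houches&$\sqrt2$&0.471&2.67&1.8&0.354&0.293\\\hline
\end{tabular}
\end{table}

\emph{CTEQ4LQ.} The input \cite{cteq} is $q\propto x^{-0.427}(1-x)^\omega(1+Ax^\nu)$, with
\begin{equation}
(\omega,A,\nu)=(3.281,\,10.614,\,1.034)\ \text{for }u_v,\qquad
(4.060,\,4.852,\,0.693)\ \text{for }d_v.
\end{equation}
Up to a positive constant,
\begin{equation}
{\cal D}_1{\cal O}_{3.6}\,q=x^{-0.427}(1-x)^\omega\,[W_1(r)+Ax^\nu W_2(r)],\label{W}
\end{equation}
with the quartics of Table II. For $u_v$, the negative terms in the bracket are smaller in size than $10.614\,x\cdot16.3\,(1+r)<174\,r$, while $W_1\ge26+132r+166r^2>174\,r$. For $d_v$, the negative term is smaller in size than $44\,r^{0.693}\le14+31r<W_1$. Both brackets are positive.

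\begin{table}[ht]
\caption{Coefficients of the polynomials in Eq.\ (\ref{W}).}
\begin{tabular}{|c|r|r|r|r|r|}\hline
&$1$&$r$&$r^2$&$r^3$&$r^4$\\\hline
$u_v$, $W_1$&26.17&132.30&166.78&62.39&2.69\\
$u_v$, $W_2$&$-14.46$&$-16.21$&17.27&22.74&2.69\\
$d_v$, $W_1$&26.17&163.71&276.86&166.56&27.13\\
$d_v$, $W_2$&$-8.97$&16.93&92.91&95.61&27.13\\\hline
\end{tabular}
\end{table}

\emph{CT18.} The central NNLO input \cite{ct18} is
\begin{equation}
q\propto x^{-0.237}(1-x)^{3.036}\sum_{j=0}^4\binom4j b_j\,x^{j/2}(1-\sqrt x)^{4-j}.
\end{equation}
Here $b_3=1.3815$ and $b_4=1$, while $(b_0,b_1,b_2)$ are the hyperbolic sines of $(1.502,-0.147,1.671)$ for $u_v$ and of $(2.615,1.828,2.721)$ for $d_v$. Put $v=\sqrt x/(1-\sqrt x)$, so that $r=v^2/(1+2v)$. Up to a positive constant,
\begin{equation}
{\cal D}_1{\cal O}_{2.5}\,q=\frac{x^{-0.237}(1-x)^{3.036}}{(1+v)^4}\sum_{i,j=0}^4\omega_i\,r^i\,h_{ij}\,v^j,\label{h}
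\end{equation}
where $\omega_i=1,\,3.036,\,6.181,\,6.404,\,0.231$ and the $h_{ij}$ are in Table III.

For $d_v$ every coefficient is positive. For $u_v$ the row $i=4$ is a positive polynomial in $v$. The other four rows, multiplied by $(1+2v)^3$, add up to a polynomial whose coefficients of $v^0,\dots,v^{10}$, rounded down, are
\begin{equation}
8,\ 111,\ 535,\ 1359,\ 1950,\ 1404,\ -15,\ -869,\ -541,\ 607,\ 35 .
\end{equation}
It is positive for $v>0$, because $v^6\le v^4+v^9$, $v^7\le v^5+v^9/4$ and $v^8\le v^4+0.55\,v^9$.

\begin{table}[ht]
\caption{Coefficients $h_{ij}$ in Eq.\ (\ref{h}). The columns are $j=0,\dots,4$.}
\begin{tabular}{|c|rrrrr|rrrrr|}\hline
$i$&\multicolumn{5}{c|}{$u_v$}&\multicolumn{5}{c|}{$d_v$}\\\hline
0&8.99&57.44&38.31&$-30.31$&$-12.10$&28.62&149.97&145.04&17.66&15.07\\
1&14.69&72.70&32.08&$-47.74$&$-4.55$&46.79&210.18&187.07&32.29&53.74\\
2&10.83&44.20&$-0.34$&$-38.75$&27.40&34.50&139.45&98.36&25.97&117.40\\
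3&5.22&16.81&$-27.42$&41.92&5.50&16.64&59.81&2.28&161.93&5.50\\
4&2.13&$-0.59$&15.39&5.53&1&6.80&12.12&45.39&5.53&1\\\hline
\end{tabular}
\end{table}

\emph{Les Houches benchmark.} The input \cite{lh} is $u_v\propto x^{-0.2}(1-x)^3$ and $d_v=0.6\,(1-x)u_v$. Thus $\tilde u_v\propto1/(k+0.8)_4$ and $\tilde d_v=2.4\,\tilde u_v/(k+4.8)$. It follows that ${\cal O}_{1.8}u_v\propto x^{-0.2}$ and ${\cal O}_{1.8}d_v\propto x^{-0.2}(1-x^4)$, which are both decreasing.

All three sets therefore have exact valon decompositions. The CTEQ4LQ momentum fractions in Table I are close to the values 0.364 and 0.271 of Ref.\ \cite{hy}. The shapes are very different, since our distributions grow as $y\to0$.

For CTEQ4LQ such growth cannot be avoided. Put $a=0.573$ and $b=\omega+1$. The moments are
\begin{equation}
\tilde q\propto\frac{\Gamma(k+a)\,N_q(k)}{\Gamma(k+a+b+1)},\qquad
N_q(k)=(k+a+b)\left[1+A\,\frac{(k+a)_\nu}{(k+a+b)_\nu}\right].\label{N}
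\end{equation}
If $G_U$ and $G_D$ were both bounded, their moments would be analytic for ${\rm Re}\,n>0$ and positive for real $n>0$. The identity $\tilde d_v/\tilde u_v=\tilde G_D/2\tilde G_U$ would then continue to $n=0.07$. But there $N_u=0.48$ and $N_d=-0.71$, so the left side is negative.

Hence no bounded valon distributions reproduce CTEQ4LQ exactly. This excludes $(y_1y_2)^\alpha y_3^\beta$ for all $\alpha,\beta\ge0$. The obstruction involves the small-$x$ form of the input, and does not contradict the good fit to the moments $n\ge2$ in Ref.\ \cite{hy}.

\section{The Quark and Gluon Distributions}

We now turn to positivity, working at leading order with three flavors. The variable $t=\int(\alpha_s/2\pi)\,d\ln Q^2$ vanishes at $Q_0$ and grows without bound. The distributions in a valon obey
\begin{gather}
\dot K=P_{qq}\otimes K,\qquad \dot L_-=P_{qq}\otimes L_-,\nonumber\\
\dot L_+=P_{qq}\otimes L_++2P_{qg}\otimes L_g,\qquad
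\dot L_s=P_{qq}\otimes L_s+P_{qg}\otimes L_g,\label{evol}\\
\dot L_g=P_{gg}\otimes L_g+P_{gq}\otimes(K+2L_++2L_s).\nonumber
\end{gather}
For $x<1$ the splitting functions satisfy
\begin{gather}
P_{qq}=C_F\frac{1+x^2}{1-x}\ge\frac{C_F}{\xi},\qquad P_{qg}\ge\frac14,\qquad P_{gq}\ge\frac{C_F}{x},\label{P}\\
Z\equiv P_{gg}-P_{qq}=\gamma\,\frac{x}{1-x}+(1-x)\left[2C_A\Big(x+\frac1x\Big)-C_F\right]\ge0,\label{Z}
\end{gather}
where $\gamma=2(C_A-C_F)$.

A generator of this type, nonnegative for $x<1$, gives a nonnegative evolution kernel \cite{lw}. Indeed, with a cutoff on soft emission it is a constant diagonal matrix plus a nonnegative kernel, and nonnegativity survives the removal of the cutoff. A decomposition that is positive at one scale thus stays positive at all higher scales.

For the Les Houches input, positivity holds at $Q_0$. The remaining inputs \cite{lh} are $g\propto x^{-1.1}(1-x)^5$, $\bar d\propto x^{-1.1}(1-x)^6$, $\bar u=(1-x)\bar d$ and $s=0.2(\bar u+\bar d)$. Up to positive constants, Eq.\ (\ref{L}) gives
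\begin{gather}
\tilde L_g=\Phi\equiv\frac{(k+0.8)_5}{(k-0.1)_6\,(k+c)_3\,(k+7.2)},\qquad
\tilde L_s=\frac{(k+13.9)\,\Phi}{(k+5.9)_2},\nonumber\\
\tilde L_f=\frac{(4.6k+17.04)\,\Phi}{(k+2.4)(k+5.9)_2},\qquad
\tilde L_u=\frac{(k^2+11.7k+16.32)\,\Phi}{(k+2.4)(k+5.9)_2}.
\end{gather}
Both $1/(k+a')$ and $(k+a)/(k+a')$ with $a\ge a'$ are moments of nonnegative measures. The first three expressions are products of such factors.

In $\tilde L_u$ the quadratic is $(k+1.619\ldots)(k+10.08\ldots)$. Pair the shifts $1.619,\,2.8,\,3.8,\,4.8,\,10.08$ in the numerator with $0.9,\,2.4,\,2.9,\,3.9,\,4.9$ in the denominator. The two remaining numerator factors combine into
\begin{equation}
\frac{(k+0.8)(k+1.8)}{(k-0.1)(k+1.9)}=1+\frac{0.855}{k-0.1}-\frac{0.055}{k+1.9}.
\end{equation}
This is the transform of $\delta(1-x)+0.855\,x^{-1.1}-0.055\,x^{0.9}\ge0$. The decomposition is therefore positive for all $Q^2\ge2$ GeV$^2$.

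For CTEQ4LQ it is not positive at $Q_0$. The input gluon vanishes at $x=0$, which is impossible if $L_g\ge0$ and $G_U$ is nonincreasing. Our second result is that evolution removes such defects.

\medskip\noindent{\bf Result B.} \emph{Take the solution (\ref{sol}) of Result A. Suppose that $\bar u+\bar d$, $s$, $g$ and $\Delta=\bar d-\bar u$ are of standard form at $Q_0$, and that}
\begin{enumerate}
\item[(i)] \emph{$\bar u+\bar d$, $s$ and $g$ are nonnegative, and each has $b\ge b(V_+)$;}
\item[(ii)] \emph{$\Delta$ is integrable, and $\zeta\equiv b(\Delta)-b(V_-)-2>0$;}
\item[(iii)] \emph{$\tilde V_+$ and $\tilde V_-$ have no zeros in ${\rm Re}\,n\ge1$.}
\end{enumerate}
\emph{Then there is a finite $Q_1$ such that the decomposition is positive, for all $0<x<1$, at every $Q\ge Q_1$.}
\medskip

The proof has four steps. Below, $C$ and $\epsilon$ denote positive constants that may change from line to line.

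\emph{1. A positivity lemma.} Let $\Gamma_\mu(x)=\xi^{\mu-1}/\Gamma(\mu)$, whose moments are $n^{-\mu}$. Let $f$ be integrable on every interval $[x,1]$ with $x>0$. Suppose that $f\ge0$ near $x=0$ and near $x=1$, that $f$ does not vanish identically near $x=1$, and that $\int_0^1x^{n-1}f\,dx$ is positive or $+\infty$ for every $n\ge0$. We claim that $\Gamma_\mu\otimes f\ge0$ for all large $\mu$.

Put $F(\eta)=f(e^{-\eta})$. The function $\Gamma_{\mu+1}\otimes f$ has the sign of
\begin{equation}
J=\int_0^\infty d\eta\,w(\eta)F(\eta),\qquad w=\Big(1-\frac{n\eta}{\mu}\Big)_+^{\mu},\qquad n=\frac\mu\xi .
\end{equation}
Let $F\ge0$ outside $[\eta_1,\eta_2]$, and choose $\eta_0<\eta_1$ with $\int_0^{\eta_0}F>0$. The weight $w$ is nonincreasing, and $w(\eta_1)\le w(\eta_0)e^{-n(\eta_1-\eta_0)}$. Therefore
\begin{equation}
J\ge w(\eta_0)\left[\int_0^{\eta_0}F-e^{-n(\eta_1-\eta_0)}\int_{\eta_1}^{\eta_2}|F|\right].
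\end{equation}
This is nonnegative for $n\ge n_*$, with $n_*$ independent of $\mu$.

For $n\le n_*$, consider $\int_0^Me^{-n\eta}F\,d\eta$. It is continuous in $n$, nondecreasing in $M\ge\eta_2$, and positive for large $M$ at each $n$. By compactness, a single $M$ makes it positive on all of $[0,n_*]$. On $[0,M]\times[0,n_*]$ the weight $w$ tends uniformly to $e^{-n\eta}$ as $\mu\to\infty$, and the region $\eta>M$ contributes nonnegatively to $J$. This proves the claim.

\emph{2. The end points.} By (iii) and Eq.\ (\ref{asy}), $\tilde K/\tilde V_\pm$ are analytic for ${\rm Re}\,n\ge1-\epsilon$. A transform that is $O(|n|^{-\lambda})$ in a right half-plane, with $\lambda>1$, has an inverse that is $O(\xi^{\lambda-1})$ as $x\to1$. This is seen by integrating along ${\rm Re}\,n=1/\xi$.

By (i), each of $\tilde L_+$, $\tilde L_s$, $\tilde L_g$ at $t=0$ equals $Cn^{-\lambda}+O(|n|^{-\lambda-\epsilon})$ with $\lambda\ge m$. These three distributions are therefore positive near $x=1$. They remain nonnegative there at later $t$, since evolution at $x$ involves only larger momentum fractions. By (ii), using the contour ${\rm Re}\,n=1$ for small $x$, we also have
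\begin{equation}
|L_-(x,0)|\le C\,x^{-1}(1-x)^{m+1+\zeta}.\label{Lm}
\end{equation}

Let $P(n)$ be the matrix that governs $\ell=(K,L_+,L_s,L_g)$ in Eq.\ (\ref{evol}), and fix $t_0>0$. Let $n_0$ be the rightmost pole of the moments of $\bar u+\bar d$, $s$ and $g$, and put $\sigma=\max(1,n_0)$. For real $n>\sigma$, all components of $\tilde\ell(n,0)$ are positive and the off-diagonal entries of $P(n)$ are nonnegative. So $\tilde\ell(n,t_0)$ is positive as well. Its components decay no faster than a power of $n$, so none of the distributions vanishes identically near $x=1$.

We next show that $L_+,L_s,L_g\ge Cx^{-\sigma}$ near $x=0$ at $t=t_0$. The contour of the inverse transform may be shifted, because $\|e^{t_0P(n)}\|\le C|n|^{-2C_Ft_0}$ at large $|{\rm Im}\,n|$. If $n_0>1$, the leading term comes from the pole at $n_0$. Its residue at $t=0$ is a nonzero vector with nonnegative entries. Mixing through the gluon makes all three entries positive at $t_0$.

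If $n_0\le1$, the leading term is the familiar double-logarithmic one \cite{dla}. The residue of $P(n)$ at $n=1$ has only a gluon row, with positive entries. Hence one eigenvalue is $\Lambda(n)=2C_A/k+O(1)$. Its projector is analytic at $k=0$, and so is the complementary part of $P(n)$.

The corresponding left eigenvector is positive at $k=0$. The right eigenvector has gluon component 1 and sea components that are positive multiples of $\tilde P_{qg}/(\Lambda-\tilde P_{qq})\simeq Ck$. Each of the three transforms is therefore $e^{a/k}\sum_{j\ge j_0}\phi_jk^j$ plus a term with at most a simple pole, where $a=2C_At_0$, $j_0\ge-1$ and $\phi_{j_0}>0$. Taking the residue gives
\begin{equation}
xL_i(x,t_0)=\sum_{j\ge j_0}\phi_j\,(a/\xi)^{(j+1)/2}I_{j+1}(2\sqrt{a\xi})+O(1).
\end{equation}
The Bessel functions $I_{j+1}$ decrease with $j$, and the $\phi_j$ grow at most geometrically. The first term thus dominates and tends to $+\infty$ as $\xi\to\infty$.

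In both cases the moments with $n\le\sigma$ are $+\infty$. So $L_+$, $L_s$ and $L_g$ satisfy the hypotheses of step 1 at $t_0$.

\emph{3. Positivity of $L_+$, $L_s$ and $L_g$.} We use the identity
\begin{equation}
-\ln n=\int_0^1\frac{dx}{\xi}\,(x^{n-1}-1).
\end{equation}
By Eqs.\ (\ref{P}) and (\ref{Z}), the generator $P'(n)=P(n)+C_F\ln n$ is still nonnegative for $x<1$. The subtracted term is a multiple of the unit matrix, so
\begin{equation}
\ell(t_0+\tau)=e^{\tau P'}\otimes\Gamma_{C_F\tau}\otimes\ell(t_0),\qquad e^{\tau P'}\ge0 .
\end{equation}
The component $K$ is nonnegative throughout. By step 1, there is a $t_1$ such that $\ell(t)\ge0$ for all $t\ge t_1$.

\emph{4. The flavor asymmetry.} It remains to show that $L_+\ge|L_-|$ at large $t$. Integrate Eq.\ (\ref{evol}) from $t_1$, and keep only the chain $K\to L_g\to L_+$. All omitted terms are nonnegative. With $\tau$ the time spent as a gluon,
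\begin{equation}
L_+(t)\ge e^{tP_{qq}}\otimes2\int_0^{t-t_1}d\tau\,(t-t_1-\tau)\,e^{\tau Z}\otimes P_{qg}\otimes P_{gq}\otimes K(0).\label{chain}
\end{equation}
By Eq.\ (\ref{Z}), $Z$ exceeds $\gamma x/\xi$ by a nonnegative function that is bounded near $x=1$. Hence $e^{\tau Z}\ge e^{-C\tau}x\,\Gamma_{\gamma\tau}(x)$.

Keep only the range $\zeta/2\le\gamma\tau\le\zeta$, and use Eqs.\ (\ref{sol}) and (\ref{P}). For large $t$, the integral in Eq.\ (\ref{chain}) is then at least
\begin{equation}
C\,(t-t_1-\zeta/\gamma)\,x^{-1}(1-x)^{m+1+\zeta}.
\end{equation}
By Eq.\ (\ref{Lm}), this exceeds $|L_-(x,0)|$ for all $x$ once $t$ is large enough. Then $L_+(t)\ge e^{tP_{qq}}\otimes|L_-(0)|\ge|L_-(t)|$, so $L_f$ and $L_u$ are nonnegative. This proves Result B.

Finally we check the hypotheses for CTEQ4LQ \cite{cteq}. Its $\bar u+\bar d$, $s$ and $g$ are positive and $\Delta$ is integrable. At $x=1$ the powers of $1-x$ are 3.281 for $V_\pm$, 5.389 for the gluon and 7.293 for the sea. Thus (i) and (ii) hold.

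For (iii) we use Gauss's sum
\begin{equation}
\chi_{p,\delta}(k)\equiv\frac{(k+p+b)_\delta}{(k+p)_\delta}
=\sum_{j\ge0}\frac{(\delta)_j\,(b)_j}{j!\,(k+p+\delta+b)_j}.
\end{equation}
For $p,\delta>0$ and ${\rm Re}\,k\ge0$ it gives $|\chi(k)-1|\le\chi(0)-1$. The functions in Eq.\ (\ref{N}) are
\begin{align}
N_u&=k+4.854+10.614\,(k+0.573)/\chi_{1.573,\,0.034}(k),\nonumber\\
N_d&=k+5.633+4.852\,(k+0.573)\,\chi_{1.266,\,0.307}(k),
\end{align}
with $b=4.281$ and $5.060$, and with $\chi(0)=1.055$ and $1.756$, respectively. It follows that $|N_u|\ge10.3\,|k+1|$ and $|N_d|\le14.2\,|k+1|$ for ${\rm Re}\,k\ge0$. Moreover $N_u(0)/N_d(0)<1.02$, and $(5.854)_k/(6.633)_k$ has modulus at most 1 because it is a moment of a beta distribution. Therefore $\tilde u_v\ne0$ and
\begin{equation}
\left|\frac{\tilde d_v}{\tilde u_v}\right|\le\frac12\times1.02\times\frac{14.2}{10.3}<1
\qquad({\rm Re}\,n\ge1).
\end{equation}
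This gives (iii), so Result B applies to the CTEQ4LQ input.

\section{Conclusion}

The valon equations can be satisfied identically in $x$ and $Q$ for the CTEQ4LQ and CT18 fits. The valon distributions are given by Eqs.\ (\ref{sol}) and (\ref{closed}) with Table I. They do not depend on $Q$ at any order, and they come from three valons that carry all the momentum of the proton. Under the conditions of Result B, all five parton distributions in a valon are nonnegative at large $Q$. For the Les Houches input they are nonnegative from the starting scale on.

The PDF's fix the mean momenta of the valons but not the shapes of their distributions. Applications that depend on the shape, such as recombination, therefore need information beyond the PDF's.

Some limits should be stated. The condition in Result A is sufficient but is not claimed to be necessary, and it has been verified for central fits only. The exclusive distribution is shown to exist but is not given by a formula. Positivity under evolution is proved at leading order with three flavors. We have not estimated $Q_1$ for CTEQ4LQ, and it may lie above the range studied in Ref.\ \cite{hy}. For CT18 we have not examined the signs of the sea and gluon distributions in a valon.

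\end{document}
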